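\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\title[Tri-hamiltonian Frobenius manifolds]{Tri-hamiltonian Frobenius manifolds and a M\"obius change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Romano showed that the semisimple tri-hamiltonian Frobenius manifolds of dimension four are governed by the Painlev\'e VI$\mu$ equation, and he expressed their transition matrices through the twisted periods of Frobenius manifolds of dimension three. We derive both results from one identity between logarithmic forms, obtained by moving a canonical coordinate to infinity. The identity replaces the explicit matrix computations of the original proof and holds in every even dimension.
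\end{abstract}
\maketitle

\section*{Introduction}
Frobenius manifolds are Dubrovin's geometric model for the quasi-homogeneous solutions of the WDVV equations (\cite{D1}). Such a manifold carries a flat metric $\eta$ with flat coordinates $t^\alpha$, a commutative associative product of vector fields with unit $\partial/\partial t^1$, and an Euler vector field $E$. We write the charge as $-2\mu$. The \emph{grading operator} $\hat\mu=1+\mu-\nabla E$ is then skew-symmetric with respect to $\eta$, and has eigenvalue $\mu$ on the unit. If $\mathcal U$ denotes multiplication by $E$, the contravariant metrics $\eta^{-1}$ and $\mathcal U\eta^{-1}$ are flat and compatible. Pavlov and Tsarev (\cite{PT}) studied when $\mathcal U^2\eta^{-1}$ is flat as well, and their condition underlies the following notion (\cite{R}, Section 1.1).

\begin{Def}
A Frobenius manifold is \emph{tri-hamiltonian} if $\mu\neq0$ and $\hat\mu^2=\mu^2I$.
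\end{Def}

Romano (\cite{R}) determined the semisimple tri-hamiltonian manifolds of dimension four. Our purpose is to give a short proof of his two theorems. The first concerns the Fuchsian operators attached to these manifolds,
\begin{equation}\label{op}
\frac{d}{d\lambda}+\sum_{j=1}^4\frac{E_jW}{\lambda-v_j},\qquad W^t=-W,\quad W^2=\mu^2I,
\end{equation}
where $E_1,\dots,E_4$ are the diagonal matrix units. Throughout the paper $\mu\ne0$.

\begin{Thm}[Romano]\label{T1}
The isomonodromy equations of \eqref{op} are equivalent to the Painlev\'e VI$\mu$ equation
\begin{align}\label{PVI}
y''={}&\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-s}\right)(y')^2-\left(\frac1s+\frac1{s-1}+\frac1{y-s}\right)y'\\
&+\frac{y(y-1)(y-s)}{2s^2(s-1)^2}\left((2\mu-1)^2+\frac{s(s-1)}{(y-s)^2}\right).\nonumber
\end{align}
\end{Thm}

The second theorem produces the four-dimensional manifolds from the following data.
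\begin{itemize}
\item A semisimple Frobenius manifold $M$ of dimension three, with $\eta_{\alpha\beta}=\delta_{\alpha+\beta,4}$ and $\hat\mu=\diag(\mu,0,-\mu)$. In canonical coordinates $\eta=\sum\eta_jdu_j^2$, and the \emph{transition matrix} $\Psi(u)$ has entries $\psi_{j\alpha}=\sqrt{\eta_j}\,\partial u_j/\partial t^\alpha$. Let $\phi_1,\phi_2,\phi_3$ be the columns of $\Phi(s)=\Psi(0,1,s)$.
\item A basis $p_1,p_2,t^3$, modulo constants, of the twisted periods of $M$ with parameter $\nu=\mu+\frac12$. Let
\[
\chi(\epsilon,s)=\begin{pmatrix}\partial p_1/\partial t^2&\partial p_2/\partial t^2\\ \partial p_1/\partial t^1&\partial p_2/\partial t^1\end{pmatrix}\quad\text{at } u=(-\epsilon,\,1-\epsilon,\,s-\epsilon).
\]
\end{itemize}
With the abbreviation $v_{jk}=v_j-v_k$, put
\[
s=\frac{v_{31}v_{42}}{v_{21}v_{43}},\qquad \epsilon=\frac{v_{24}}{v_{21}},\qquad
a=\frac{v_{21}^{\mu}}{(\epsilon-s)^\mu},\qquad b=\frac{v_{21}^{-\mu}}{[\epsilon(\epsilon-1)]^\mu},
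\]
and define
\begin{equation}\label{hatPsi}
\hat\Psi(v)=\begin{pmatrix}\phi_1&\phi_2&\phi_2&\phi_3\\0&\ii&-\ii&0\end{pmatrix}
\diag\bigl(-a,\,a,\,\tfrac12b,\,b\bigr)\begin{pmatrix}\chi&0\\0&\chi\end{pmatrix}.
\end{equation}

\begin{Thm}[Romano]\label{T2}
There is a four-dimensional tri-hamiltonian Frobenius manifold with canonical coordinates $v_1,\dots,v_4$ and transition matrix $\hat\Psi$. Conversely, in suitable flat coordinates, every semisimple tri-hamiltonian Frobenius manifold of dimension four that is not locally a product has a transition matrix of this form.
\end{Thm}

Products are also set aside in \cite{R}, Section 1.2. We shall see that they cannot come from a three-dimensional Frobenius manifold, but that \eqref{hatPsi} still describes them.

To our knowledge, the only earlier proof is the original one. There, Theorem \ref{T1} is obtained by classifying the $4\times4$ matrices $W$ and substituting them into the Darboux--Egoroff system. For Theorem \ref{T2}, the linear system for $\hat\Psi$ is written in a basis of eigenvectors of $W$, and its entries are expanded in partial fractions in $\epsilon$. This is done for each of the two eigenspaces. The two resulting systems are then gauge transformed and compared with a separately computed system for the twisted periods.

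We use instead the substitution $u_j=\kappa/(v_4-v_j)$. Its effect on the forms $d\log(v_j-v_k)$ is recorded in Lemma \ref{key}, and Theorem \ref{T1} follows at once. The same lemma shows that the last two columns of $\hat\Psi$ are, up to a scalar factor, the projections of the gradients of $p_1,p_2$ onto an eigenspace of $W$. The first two columns are the dual basis. The only external results used are the three theorems of Dubrovin recalled in Section 1, on which \cite{R} also relies.

Several ingredients are taken from \cite{R}: the M\"obius invariance of $W$, its bordered form and its eigenvectors, and the suggestion, made in the concluding remarks, of sending a canonical coordinate to infinity. The Wronskian of $\chi$ and the Gram matrix of $\hat\Psi$ are also computed there, after the proof. What we add is Lemma \ref{key}, the projection formula of Proposition \ref{P2}, and the use of duality in place of a second computation.

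Section 1 collects the background, and Section 2 proves the two theorems. Section 3 works out the example of products.

\section{Preliminaries}
All statements are local and holomorphic, on domains where the canonical coordinates are pairwise distinct. Branches of powers are fixed, and orthogonality refers to the bilinear form $x^ty$.

\subsection{The Darboux--Egoroff system}
To a skew-symmetric matrix function $V(u_1,\dots,u_n)$ we attach the skew-symmetric matrix of $1$-forms $\Theta_V$ with entries
\[
(\Theta_V)_{jk}=V_{jk}\,d\log(u_j-u_k),\qquad j\neq k.
\]
The \emph{Darboux--Egoroff system} and its linear system are
\begin{align}
dV&=[\Theta_V,V],\label{DE}\\
d\psi&=\Theta_V\psi.\label{lin}
\end{align}
If \eqref{DE} holds, the connection $d-\Theta_V$ is flat (\cite{D1}, Lecture 3), commutes with $V$, and preserves $x^ty$. Contracting with $\sum\partial/\partial u_j$ and $\sum u_j\partial/\partial u_j$ shows that $V$ is invariant under simultaneous affine transformations of the $u_j$. It also shows that a solution of \eqref{lin} with $V\psi=m\psi$ is translation invariant and homogeneous of degree $m$. We always continue our data along affine transformations, so that $\Psi(0,1,s)$ makes sense.

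\begin{Thm}[Dubrovin \cite{D1}, Lecture 3]\label{DA}
On a semisimple Frobenius manifold, $V=\Psi\hat\mu\Psi^{-1}$ is a skew-symmetric solution of \eqref{DE}, the transition matrix $\Psi$ solves \eqref{lin}, and $\Psi^t\Psi=\eta$. Conversely, let $V$ solve \eqref{DE}, and let $\Psi$ be a fundamental solution of \eqref{lin} such that $\hat\mu=\Psi^{-1}V\Psi$ is diagonal. On the open set where its first column has no zero entry, $\Psi$ is the transition matrix of a semisimple Frobenius manifold with metric $\Psi^t\Psi$ and grading operator $\hat\mu$.
\end{Thm}

We say that $V$ \emph{splits} if it is block diagonal after a permutation of the indices. For a Frobenius manifold this means that it is locally a product. If a solution $\psi\ne0$ of \eqref{lin} has $\psi_j\equiv0$, then $V_{jk}\psi_k\equiv0$ for all $k$, and so $V$ splits. Hence the open set in Theorem \ref{DA} is dense whenever $V$ does not split.

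\subsection{Twisted periods and isomonodromy}
Twisted periods are the flat functions of the deformed almost dual connection. We need only their differential equation.

\begin{Thm}[Dubrovin \cite{D2}, Section 3]\label{DB}
Let $C_\alpha$ be the matrix of multiplication by $\partial/\partial t^\alpha$. Where $\mathcal U$ is invertible, the system
\[
\frac{\partial\zeta}{\partial t^\alpha}\,\mathcal U=\zeta\left(\hat\mu+\nu-\tfrac12\right)C_\alpha
\]
is compatible. Its solutions are the rows $\zeta=(\partial p/\partial t^1,\dots,\partial p/\partial t^n)$, where $p$ is a twisted period with parameter $\nu$.
\end{Thm}

Let $\xi=\Psi\eta^{-1}\zeta^t$ be the gradient of $p$ in the frame of normalized idempotents. In this frame $\mathcal U^{-1}\sum C_\alpha dt^\alpha$ becomes $L=\diag(d\log u_j)$. Since $\mathcal U$ and $C_\alpha$ are $\eta$-symmetric and $\hat\mu$ is $\eta$-skew, the system for $\nu=\mu+\frac12$ reads
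\begin{equation}\label{tw}
d\xi=\Theta_V\xi-L(V-\mu)\xi.
\end{equation}
The first column of $\Psi$ is a solution. For the manifold $M$ of the Introduction, it is the gradient of $t^3$.

It is standard that the isomonodromy equations of \eqref{op} are the Darboux--Egoroff system for $W$, and we recall why. They are the Schlesinger equations for the residues $-G^{-1}E_jWG$, in some gauge $G(v)$. With $\Omega=dG\,G^{-1}$, they read
\[
E_j\bigl(dW-[\Omega,W]\bigr)=[\Omega-\Theta_W,E_j]\,W,\qquad j=1,\dots,4.
\]
Summing over $j$ gives $dW=[\Omega,W]$. As $W$ is invertible, $\Omega-\Theta_W$ is then diagonal. Thus $dW-[\Theta_W,W]=[\Omega-\Theta_W,W]$ is both skew-symmetric and symmetric, hence zero. Conversely, if $dW=[\Theta_W,W]$, take for $G$ a fundamental solution of $dG=\Theta_WG$.

Painlev\'e VI$\mu$ enters through the classical three-dimensional case.

\begin{Thm}[Dubrovin \cite{D1}, Appendix E; see also \cite{DM}]\label{DC}
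For $3\times3$ matrices $V$ with eigenvalues $\mu,0,-\mu$, the system \eqref{DE} is equivalent to \eqref{PVI}. Namely, let $x$ span the kernel of $V(0,1,s)+\mu$, and let $y(s)$ be the root of the linear equation
\[
x_1^2(y-1)(y-s)+x_2^2\,y(y-s)+x_3^2\,y(y-1)=0.
\]
Apart from the singular cases $y\equiv0,1,s,\infty$, the map $V\mapsto y$ identifies the solutions of \eqref{DE}, up to conjugation by diagonal sign matrices, with the solutions of \eqref{PVI}.
\end{Thm}

\section{Tri-hamiltonian structures in dimension 4}
The first three statements hold for any even $n$. Write a skew-symmetric $n\times n$ matrix $W(v_1,\dots,v_n)$ as
\begin{equation}\label{W}
W=\begin{pmatrix}V&-\ii\mu\,w\\ \ii\mu\,w^t&0\end{pmatrix},
\end{equation}
where $V$ has size $n-1$ and $w$ is a column vector. Fix a nowhere vanishing function $\kappa(v)$ and set
\[
u_j=\frac{\kappa}{v_n-v_j},\qquad j=1,\dots,n-1.
\]
We form $\Theta_W$ with the variables $v$, and $\Theta_V$ and $L$ with the variables $u$. Let $\Theta=\Theta_V\oplus0$ and $\Lambda=L\oplus 0$ be the latter two matrices, extended by a zero last row and column.

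\begin{Lemma}\label{key}
$\Theta_W=\Theta-(\Lambda W+W\Lambda)+W\,d\log\kappa$.
\end{Lemma}
\begin{proof}
For $j,k<n$ we have
\[
v_j-v_k=\kappa\,\frac{u_j-u_k}{u_ju_k},\qquad v_n-v_j=\frac{\kappa}{u_j}.
\]
Apply $d\log$, and multiply by $W_{jk}$ and $W_{jn}$ respectively.
\end{proof}

\begin{Prop}\label{P1}
The matrix \eqref{W} is a solution of the Darboux--Egoroff system with $W^2=\mu^2I$ if and only if the following hold:
\begin{itemize}
\item[(i)] $w^tw=1$, $Vw=0$, and $V^2=\mu^2$ on $w^\perp$;
\item[(ii)] $V=V(u)$ is a solution of the Darboux--Egoroff system in $u_1,\dots,u_{n-1}$.
\end{itemize}
In this case $dW=[\Theta,W]$.
\end{Prop}
\begin{proof}
Squaring \eqref{W} shows that $W^2=\mu^2I$ is equivalent to (i). Assume this. Then $W$ commutes with $\Lambda W+W\Lambda$, so Lemma \ref{key} turns $dW=[\Theta_W,W]$ into $dW=[\Theta,W]$. In blocks, this is
\[
dV=[\Theta_V,V],\qquad dw=\Theta_Vw.
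\]
The second equation follows from the first, because $dw-\Theta_Vw$ then lies in $\ker V=\mathbb Cw$ and is orthogonal to $w$.

If $\kappa=1$, then $u_1,\dots,u_{n-1},v_n$ are coordinates and $\Theta_V$ does not involve $dv_n$. So the first equation is exactly (ii). Finally, (ii) does not depend on $\kappa$, since solutions of \eqref{DE} are invariant under rescaling of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n=4$, condition (i) says that $V$ has eigenvalues $\mu,0,-\mu$ and that $w$ is one of the two unit vectors in its kernel. The two choices give matrices $W$ conjugate by $\diag(1,1,1,-1)$. Up to this sign, Proposition \ref{P1} identifies the isomonodromic families \eqref{op} with the solutions $V$ of Theorem \ref{DC}. The independent variable is $(u_3-u_1)/(u_2-u_1)=v_{31}v_{42}/(v_{21}v_{43})=s$.
\end{proof}

\begin{Prop}\label{P2}
Let $W$ be as in Proposition \ref{P1}, and let $\xi(u)$ solve \eqref{tw}. Then
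\[
\psi=\kappa^{-\mu}\,(W-\mu)\binom{\xi}{0}
\]
satisfies $d\psi=\Theta_W\psi$ and $W\psi=-\mu\psi$.
\end{Prop}
\begin{proof}
Put $f=(W-\mu)\binom\xi0$. Since $W^2=\mu^2I$, we have $Wf=-\mu f$. The first $n-1$ entries of $f$ form the vector $(V-\mu)\xi$, so \eqref{tw} says that
\[
(d-\Theta)\binom\xi0=-\Lambda f.
\]
Apply $W-\mu$, which commutes with $d-\Theta$ by Proposition \ref{P1}. This gives
\[
(d-\Theta)f=-(W-\mu)\Lambda f=-(W\Lambda+\Lambda W)f.
\]
By Lemma \ref{key}, this is the equation $df=\Theta_Wf+\mu f\,d\log\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $n=4$ and
\[
\kappa=\frac{v_{41}v_{42}}{v_{21}}=v_{21}\,\epsilon(\epsilon-1).
\]
Then $u=(-\epsilon,1-\epsilon,s-\epsilon)$, and so $\Psi(u)=\Phi(s)$. Form $W$ from the matrix $V$ of $M$ and the vector $w=\phi_2$. By Proposition \ref{P1}, it solves the Darboux--Egoroff system.

Let $\hat\phi_1,\dots,\hat\phi_4$ be the columns of the first factor of \eqref{hatPsi}. By \eqref{W}, the vectors $\hat\phi_1,\hat\phi_2$ span $\ker(W-\mu)$, and $\hat\phi_3,\hat\phi_4$ span $\ker(W+\mu)$. With $\Delta=[\epsilon(\epsilon-1)(\epsilon-s)]^\mu$, the two halves of $\hat\Psi=(\hat\Psi_+,\hat\Psi_-)$ are
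\[
\hat\Psi_+=\kappa^{\mu}\Delta^{-1}\,(-\hat\phi_1,\ \hat\phi_2)\,\chi,\qquad
\hat\Psi_-=\kappa^{-\mu}\,(\tfrac12\hat\phi_3,\ \hat\phi_4)\,\chi .
\]

\emph{The last two columns.} The gradient $\xi$ of a twisted period $p$ satisfies
\[
\binom\xi0=\frac{\partial p}{\partial t^3}\,\hat\phi_1+\frac{\partial p}{\partial t^2}\,\frac{\hat\phi_2+\hat\phi_3}{2}+\frac{\partial p}{\partial t^1}\,\hat\phi_4 .
\]
The operator $-(W-\mu)/(2\mu)$ kills $\hat\phi_1,\hat\phi_2$ and fixes $\hat\phi_3,\hat\phi_4$. So Proposition \ref{P2}, applied to $p_1$ and $p_2$, states that $d\hat\Psi_-=\Theta_W\hat\Psi_-$.

\emph{The first two columns.} The gradients of $p_1,p_2,t^3$ form a fundamental solution of \eqref{tw}. Its determinant is $\det\Psi\det\chi$, and $\det\Psi$ is constant. The coefficient matrix of \eqref{tw} has trace $\mu\,d\log(u_1u_2u_3)$, so Liouville's formula gives $\det\chi=c\Delta$ with a constant $c\neq0$. Using $\phi_\alpha^t\phi_\beta=\delta_{\alpha+\beta,4}$, we obtain
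\[
\hat\Psi_+^t\hat\Psi_-=\Delta^{-1}\chi^tJ\chi=cJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Differentiating this constant pairing shows that the columns of $(d-\Theta_W)\hat\Psi_+$ are orthogonal to $\ker(W+\mu)$. They also lie in the isotropic space $\ker(W-\mu)$, because $d-\Theta_W$ commutes with $W$. They are therefore orthogonal to both eigenspaces, and vanish.

Thus $\hat\Psi$ is a fundamental solution of $d\psi=\Theta_W\psi$, and $\hat\Psi^{-1}W\hat\Psi=\diag(\mu,\mu,-\mu,-\mu)$. The matrix $V$ does not split: otherwise it would have a zero row $j$, which gives $\mu\sqrt{\eta_j}=\mu\psi_{j1}=0$. As $w\neq0$, the matrix $W$ does not split either. Theorem \ref{DA} now gives the required Frobenius manifold on a dense open set.

\emph{The converse.} Let $N$ be a semisimple tri-hamiltonian manifold of dimension four that is not locally a product. Let $\Psi_N$ be its transition matrix, with $\hat\mu=\diag(\mu,\mu,-\mu,-\mu)$, and let $W=\Psi_N\hat\mu\Psi_N^{-1}$. Proposition \ref{P1} provides $V$ and $w$. If $V$ had a zero row $j$, then $\pm w$ would be the $j$-th coordinate vector, and $W$ would split off the block $\{j,4\}$. So $V$ does not split.

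Choose solutions $\psi_\pm$ of \eqref{lin} with $V\psi_\pm=\pm\mu\psi_\pm$ and $\psi_+^t\psi_-=1$. By Theorem \ref{DA}, $(\psi_+,w,\psi_-)$ is the transition matrix of a three-dimensional manifold $M$, normalized as in the Introduction. The construction above, applied to $M$, returns the same $W$. Hence $\Psi_N=\hat\Psi\,(g_+\oplus g_-)$ with constant $g_\pm\in GL_2(\mathbb C)$. Replacing $(p_1,p_2)$ by $(p_1,p_2)g_+$ makes $g_+=I$. A linear change of the last two flat coordinates of $N$ then makes $g_-=I$.
\end{proof}

The Fuchsian system of \cite{R}, Theorem 6, was not needed in the proof, but it can be read off.

\begin{Cor}\label{C1}
For each sign, the formula for $\hat\Psi_\pm$ identifies the solutions of $d\psi=\Theta_W\psi$ of degree $\pm\mu$ with the vector solutions of
\begin{equation}\label{B}
d\chi=\bigl(B_1\,d\log\epsilon+B_2\,d\log(\epsilon-1)+B_3\,d\log(\epsilon-s)\bigr)\chi,
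\end{equation}
where, in terms of the entries $\phi_{j\alpha}$ of $\Phi$,
\[
B_j=\mu\begin{pmatrix}\phi_{j2}^2&2\phi_{j2}\phi_{j3}\\ \phi_{j1}\phi_{j2}&2\phi_{j1}\phi_{j3}\end{pmatrix}.
\]
\end{Cor}
\begin{proof}
For $h=\Psi^{-1}\xi$, equation \eqref{tw} reads $dh=\Psi^{-1}L\Psi\diag(0,\mu,2\mu)\,h$. Since $(\Psi^{-1})_{\alpha j}=\psi_{j,4-\alpha}$, its last two components are \eqref{B}. So the matrix $\chi$ is a fundamental solution of \eqref{B}.
\end{proof}

\section{Example: products}
Suppose that a $4\times4$ solution $W$ with $W^2=\mu^2I$ splits. Its blocks are invertible and skew-symmetric, so both have size two. After renumbering the $v_j$ and choosing the signs of the $\sqrt{\eta_j}$, we have
\[
W=\mu\sigma\oplus\mu\sigma,\qquad V=\mu\sigma\oplus0,\qquad \sigma=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix}.
\]
This is the product of two Frobenius manifolds of dimension two with the same charge. The proof of Theorem \ref{T2} shows that a three-dimensional manifold $M$ never yields a split $W$. The exclusion of products in that theorem is therefore necessary.

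Nevertheless, \eqref{hatPsi} remains valid if $\Phi$ and $\chi$ are understood as solutions of \eqref{lin} and \eqref{B}. We may take
\[
\phi_1=(1,\ii,0)^t,\qquad\phi_2=(0,0,1)^t,\qquad\phi_3=\tfrac12(1,-\ii,0)^t.
\]
Then $B_1=B_2=\diag(0,\mu)$ and $B_3=\diag(\mu,0)$, so that
\[
\chi=\diag\bigl((\epsilon-s)^\mu,\ [\epsilon(\epsilon-1)]^\mu\bigr)\,g,\qquad g\in GL_2(\mathbb C).
\]
Since $\kappa/(\epsilon-s)=v_{34}$, formula \eqref{hatPsi} becomes
\[
\hat\Psi=\begin{pmatrix}-1&0&0&\frac12\\ -\ii&0&0&-\frac\ii2\\ 0&1&\frac12&0\\ 0&\ii&-\frac\ii2&0\end{pmatrix}
\diag\bigl(v_{21}^\mu,\ v_{34}^\mu,\ v_{34}^{-\mu},\ v_{21}^{-\mu}\bigr)\,(g\oplus g).
\]
This is a fundamental solution for $\Theta_W=\mu\sigma\,d\log v_{21}\oplus\mu\sigma\,d\log v_{34}$. As in the last step of the proof of Theorem \ref{T2}, varying $g$ gives the transition matrices of all the products.

\section*{Concluding remarks}
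Proposition \ref{P1} establishes, for every even $n$, the correspondence between solutions of sizes $n-1$ and $n$ that is outlined by a dimension count at the end of \cite{R}. Proposition \ref{P2} supplies the transition matrices in the same generality.

Indeed, suppose that $V$ comes from a Frobenius manifold of dimension $n-1$. The kernel of the map $\xi\mapsto\psi$ consists of the solutions of \eqref{lin} with $V\xi=\mu\xi$, and so has dimension $n/2-1$. The image therefore has dimension $n/2$, and consists of all the solutions of degree $-\mu$. The solutions of degree $\mu$ are obtained by taking the dual basis. The one feature special to $n=4$ is the identity $\chi^tJ\chi=(\det\chi)J$, which allows the dual basis to be written with the same matrix $\chi$.

\begin{thebibliography}{9}
\bibitem{D1} B. Dubrovin, \emph{Geometry of 2D topological field theories}. In ``Integrable Systems and Quantum Groups'', Lecture Notes in Math. 1620, Springer (1996), 120--348.
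\bibitem{D2} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}. Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 75--132; arXiv:math/0307374.
\bibitem{DM} B. Dubrovin, M. Mazzocco, \emph{Monodromy of certain Painlev\'e VI transcendents and reflection groups}. Invent. Math. 141 (2000), 55--147.
\bibitem{PT} M. V. Pavlov, S. P. Tsarev, \emph{Tri-Hamiltonian structures of Egorov systems of hydrodynamic type}. Funct. Anal. Appl. 37:1 (2003), 32--45.
\bibitem{R} S. Romano, \emph{4-dimensional Frobenius manifolds and Painlev\'e VI}. arXiv:1209.3959 (2012). Section and theorem numbers refer to this version.
\end{thebibliography}
\end{document}
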